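\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ep}{\varepsilon}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\title{Ore-degree threshold for every power of a Hamiltonian cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ore showed in 1960 that an $n$-vertex graph is Hamiltonian whenever any two non-adjacent vertices have degree sum at least $n$. Ch\^au proved an analogue for the square of a Hamiltonian cycle in large graphs, and DeBiasio, Faizullah and Khan reproved it without the regularity lemma. Ch\^au also conjectured that degree sums at least $\frac{2kn-1}{k+1}$, together with minimum degree greater than $\frac{(k-1)n}{k+1}+2$, force the $k$th power of a Hamiltonian cycle. For $k\ge3$, an asymptotic version is due to Lang and Sanhueza-Matamala. We prove the conjecture for every $k\ge 2$ and all large $n$. Moreover, for each large $n$ we find the least degree sum which by itself forces the $k$th power of a Hamiltonian cycle. The proof uses neither the regularity lemma nor the blow-up lemma.
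\end{abstract}

\section{Introduction}

\subsection{Notation and Definitions}

Let $G=(V,E)$ be a graph. We write $N(v_1,\dots,v_l)$ for the common neighborhood of $v_1,\dots,v_l$, and $\deg(v,S)=|N(v)\cap S|$. The set of \emph{non-neighbors} of $v$ is $D(v)=V\setminus N(v)$; it contains $v$. The numbers of edges inside $S$ and between $S$ and $S'$ are $e(S)$ and $e(S,S')$. The minimum degree is $\delta(G)$, and $\delta_2(G)$ is the minimum of $\deg(u)+\deg(v)$ over distinct non-adjacent $u,v$. The complete $h$-partite graph with parts of size $t$ is $K_h(t)$, and $P_4$ is the path on four vertices.

A \emph{$j$-path} is a sequence of distinct vertices in which any two at distance at most $j$ are adjacent. The \emph{$k$th power} $C_n^k$ of the cycle $C_n$ is obtained by joining all pairs at distance at most $k$ on $C_n$. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$ and the constants to its right.

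\subsection{Powers of Cycles}

Dirac \cite{Di} proved that $\delta(G)\ge n/2$ forces a Hamiltonian cycle when $n\geq 3$. P\'osa (for $k=2$) and Seymour \cite{Se} conjectured that $\delta(G)\ge \frac{kn}{k+1}$ forces $C_n^k$. This would strengthen the Hajnal--Szemer\'edi theorem \cite{HS} on $K_{k+1}$-factors. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved the conjecture for large $n$ with the regularity and blow-up lemmas. For $k=2$, proofs without these tools were later found by Levitt, S\'ark\"ozy and Szemer\'edi \cite{LSS} and by Ch\^au, DeBiasio and Kierstead \cite{CDK}.

\subsection{Ore-type generalizations}

Ore \cite{O1} weakened Dirac's hypothesis to $\delta_2(G)\ge n$, and Kierstead and Kostochka \cite{KK} obtained the corresponding form of the Hajnal--Szemer\'edi theorem. For squares, the next theorem was proved by Ch\^au \cite{C}, and then without regularity by DeBiasio, Faizullah and Khan \cite{DFK}.

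\begin{theorem}[\cite{C,DFK}]\label{old}
If $n$ is large and $G$ is an $n$-vertex graph with $\delta_2(G)\ge\frac{4n-1}{3}$ and $\delta(G)>\frac n3+2$, then $C_n^2\subseteq G$.
\end{theorem}

The following extension is stated in \cite{DFK}.

\begin{conjecture}[Ch\^au]\label{conj}
Every $n$-vertex graph $G$ with $\delta_2(G)\ge\frac{2kn-1}{k+1}$ and $\delta(G)>\frac{(k-1)n}{k+1}+2$ contains $C_n^k$.
\end{conjecture}

For $k\ge3$, the strongest earlier result we know of is due to Lang and Sanhueza-Matamala \cite{LS}. Their Ore-type bandwidth theorem shows that $\delta_2(G)\ge(\frac{2k}{k+1}+\mu)n$ forces $C_n^k$ for fixed $\mu>0$ and large $n$. We remove the error term and find the exact threshold. Throughout the paper $k\ge2$ and
\[
r=k+1,\qquad n=rm+q\quad(0\le q<r),\qquad \bar q=\min\{q,1\}.
\]
Call $n$ \emph{exceptional} if $q\in\{0,1\}$ and $m\equiv1\pmod 3$, or if $q=1$ and $m\equiv0\pmod3$.

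\begin{theorem}\label{main}
For every $k\ge2$ there is $n_0$ such that the following holds. If $G$ has $n\ge n_0$ vertices and
\begin{equation}\label{hyp}
\delta_2(G)\ \ge\ \Big\lfloor\frac{kn}{k+1}\Big\rfloor+\Big\lceil\frac{kn}{k+1}\Big\rceil\ =\ 2(n-m)-\bar q,
\end{equation}
then $C_n^k\subseteq G$, unless $n$ is exceptional and $\delta(G)=(k-1)m+2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $k\ge2$ and let $n$ be sufficiently large.
\begin{enumerate}
\item Conjecture \ref{conj} holds.
\item The least integer $d$ such that every $n$-vertex graph with $\delta_2(G)\ge d$ contains $C_n^k$ is $\lfloor\frac{kn}{k+1}\rfloor+\lceil\frac{kn}{k+1}\rceil$ if $n$ is not exceptional, and is one larger if $n$ is exceptional.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\frac{2kn-1}{k+1}=2(n-m)-\frac{2q+1}{r}>2(n-m)-\bar q-1$, the hypotheses of Conjecture \ref{conj} imply \eqref{hyp} and $\delta(G)>(k-1)m+2$. This gives (i).

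If $q\le1$ and $\delta_2(G)\ge2(n-m)-\bar q+1$, then $\delta(G)\ge(k-1)m+3$, because a vertex missing an edge has degree at most $n-2$. This gives the upper bounds in (ii). Three examples give the lower bounds.

For $q\ge1$, join an independent set of size $m+1$ to a clique. Then $\delta_2=2(n-m)-2$, while $C_n^k$ has independence number $m$.

For $q=0$, let the complement of $G$ be the disjoint union of $K_{m-1,m}$, of $k-1$ copies of $K_m$, and of a vertex $z$. Then $\delta_2=2(n-m)-1$. A copy of $C_n^k$ would pass from one side of $K_{m-1,m}$ to the other and back, which needs two disjoint $k$-cliques outside both sides. But every such clique contains $z$.

For exceptional $n$ we extend Ch\^au's example for $k=2$. Take a vertex $a$, a set $B$ of size $2m+q-3$, a set $W_1$ of size $m+2$, and independent sets $W_2,\dots,W_{k-1}$ of size $m$. Let $W_1$ induce disjoint triangles, together with one isolated edge if $3\mid m$. Put no edges between $a$ and $B$, and join all remaining pairs. Then \eqref{hyp} holds. In a copy of $C_n^k$, the $k$ vertices on either side of $a$ form a clique avoiding $B$, so they include two vertices of $W_1$. The nearest vertices of $W_1$ on the two sides are adjacent, since $\{a\}\cup W_2\cup\dots\cup W_{k-1}$ contains no $K_k$. Thus $G[W_1]$ contains $P_4$, which is false.
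\end{proof}

Theorem \ref{old} is the case $k=2$ of Corollary \ref{cor}(i). We do not estimate $n_0$, and we do not claim to improve its value for $k=2$.

\subsection{Outline of the Proof}

From now on $G$ satisfies \eqref{hyp}. Equivalently,
\begin{equation}\label{ore}
|D(u)|+|D(v)|\le 2m+\bar q\qquad\text{for all distinct non-adjacent }u,v.
\end{equation}
Both terms on the left are at least $2$, so
\begin{equation}\label{mindeg}
\delta(G)\ge(k-1)m+2+q-\bar q.
\end{equation}
Call $v$ \emph{high} if $|D(v)|\le m$ and \emph{low} otherwise. By \eqref{ore}, the set $L$ of low vertices is a clique; the same observation is used in \cite{DFK}.

\begin{definition}[Sparse sets and cuts]
A set $S$ is \emph{$\alpha$-sparse} if $|S|\ge(1-\alpha)m$ and $e(S)<\alpha m^2$. An \emph{$\alpha$-sparse cut} of a set $U$ is a partition $U=A\cup B$ with $e(A,B)<\alpha|A||B|$.
\end{definition}

\begin{definition}[Non-extremal]
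Let $2\le s\le r$. A set $U\subseteq V$ is \emph{$(s,\alpha,\eta)$-non-extremal} if $\big||U|-sm\big|\le\eta m$, no subset of $U$ is $\alpha$-sparse, and, when $s=2$, $U$ has no $\alpha$-sparse cut.
\end{definition}

\begin{theorem}[Non-extremal case]\label{nonex}
Let $1/n\ll\eta\ll\alpha\ll1/r$ and let $U$ be $(s,\alpha,\eta)$-non-extremal. Then there is a family of $(s-1)$-cliques in $U$, called \emph{terminals}, with the following properties.
\begin{enumerate}
\item For $h\in\{s,s+1\}$, every $S\subseteq U$ with $|S|\ge(h-1-\alpha/3)m$ contains a $K_h(5)$ all of whose $(s-1)$-cliques are terminals.
\item Let $Z\subseteq U$ with $|Z|\le\eta n$, and let $K_1,K_1',\dots,K_g,K_g'$ $(g\ge1)$ be disjoint, arbitrarily ordered terminals in $Z$. Then $U\setminus Z$ can be partitioned into sequences $Q_1,\dots,Q_g$ such that each $K_jQ_jK_j'$ is an $(s-1)$-path and $s$ divides $|Q_j|$ for all $j<g$.
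\end{enumerate}
\end{theorem}

Put $\beta=1/(100r)$ and fix $1/n\ll\alpha_1\ll\alpha_2\ll\dots\ll\alpha_r\ll\beta$. If $G$ has no $\alpha_1$-sparse set, then Theorem \ref{nonex} applies to $U=V$ with $s=r\ge3$. Part (i) gives a $k$-path on $2r$ vertices which begins and ends with terminals, and part (ii) with $g=1$ closes it to $C_n^k$.

The remaining graphs are treated in Section \ref{ex}. As in \cite{KSS}, we remove as many sparse sets as possible. We then lay out the cycle with blanks in place of most removed vertices, and fill the blanks by Hall's theorem. The exception in Theorem \ref{main} arises at just one point, when the remainder has a sparse cut that separates a single vertex.

Theorem \ref{nonex} is proved in Section \ref{non}, independently of Section \ref{ex}. We use the absorbing and reservoir method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, which was applied to P\'osa's conjecture in \cite{LSS}. As in \cite{LS}, the two properties to establish are a fractional clique tiling and the connectivity of cliques. The idea of replacing the reduced graph by a blown-up random sample is taken from Lang \cite{La}.

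\section{Extremal case}\label{ex}

Suppose that $G$ has an $\alpha_1$-sparse set. Let $p\in[k]$ be largest such that $G$ has $p$ disjoint $\alpha_p$-sparse sets. Put $s=r-p$, $\sigma=\alpha_p$ and $\alpha=\alpha_{p+1}/2$, and choose further constants so that
\[
1/n\ll\sigma\ll\tau\ll\eta\ll\alpha\ll\gamma\ll\beta .
\]
We will use the fact that an $N$-vertex graph with minimum degree greater than $N/2$ is \emph{Hamiltonian connected}: any two vertices are joined by a Hamiltonian path \cite{O2}.

\subsection{The partition}

\begin{lemma}\label{partition}
There is a partition $V=W_1\cup\dots\cup W_p\cup U$, and a set of vertices called \emph{typical}, such that the following hold with $W=W_1\cup\dots\cup W_p$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\big||W_i|-m\big|\le\tau m$, $\big||U|-sm\big|\le\tau m$, and at most $\tau m$ vertices are atypical. If $s\ge2$, then $U$ has no $\alpha$-sparse subset.
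\item Each $w\in W_i$ has at most $2\beta m$ neighbors in $W_i$ and at most $2\beta m$ non-neighbors outside $W_i$. If $w$ is typical, then it is high and has at most $\tau m$ non-neighbors outside $W_i$.
\item Each $u\in U$ has at least $\beta m/2$ neighbors in every $W_i$. If $u$ is typical, then it has at most $\tau m$ non-neighbors in $W$. Otherwise $|D(u)|\le(1+\tau)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint $\sigma$-sparse sets $S_1,\dots,S_p$ of size $\lceil(1-\sigma)m\rceil$. Let $S_i'$ consist of the high vertices $v\in S_i$ with $\deg(v,S_i)\le\sqrt\sigma m$. Since $e(S_i)<\sigma m^2$ and $L$ is a clique, $|S_i\setminus S_i'|\le4\sqrt\sigma m$. Each $v\in S_i'$ has $|D(v)\cap S_i|\ge(1-2\sqrt\sigma)m$, and hence $|D(v)\setminus S_i|\le2\sqrt\sigma m$. By \eqref{ore},
\begin{equation}\label{nearhigh}
|D(u)|\le(1+3\sqrt\sigma)m\quad\text{whenever $u$ has a non-neighbor in some $S_i'$.}
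\end{equation}

Let $W_i=\{v:\deg(v,S_i)\le\beta m\}\supseteq S_i'$. By \eqref{nearhigh}, each $v\in W_i$ has $|D(v)\setminus S_i|\le(\beta+4\sqrt\sigma)m$, so the sets $W_i$ are disjoint. At most $2\sqrt\sigma m^2$ non-edges join $S_i'$ to $V\setminus S_i$, and each vertex of $W_i\setminus S_i$ is in at least $m/2$ of them. Thus $|W_i\setminus S_i|\le4\sqrt\sigma m$.

Let $U=V\setminus W$. Declare typical the vertices of $\bigcup S_i'$ and the vertices of $U$ with at most $\tau m$ non-neighbors in $W$. There are $O(r^2\sqrt\sigma m^2)$ non-edges between $U$ and $W$, so at most $\tau m$ vertices are atypical. An atypical vertex of $U$ has a non-neighbor in $\bigcup S_i'$, so \eqref{nearhigh} applies to it. Finally, if $s\ge2$ and $S\subseteq U$ were $\alpha$-sparse, then $S\setminus\bigcup S_i$ would be $\alpha_{p+1}$-sparse, contrary to the choice of $p$. The other assertions follow from the estimates above and $\sigma\ll\tau$.
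\end{proof}

\begin{fact}\label{matching}
If $e\ge1$, $|S|\ge m+e$ and $G[S]$ has maximum degree at most $2\beta m$, then $G[S]$ has a matching with $6e$ edges.
\end{fact}

\begin{proof}
At most $2\beta m+1$ vertices of $S$ are low, and each high one has at least $e$ neighbors in $S$. So $S$ spans at least $em/3$ edges. Each edge of a maximal matching meets at most $4\beta m$ of them.
\end{proof}

Call $U$ \emph{split} if $s=2$ and $U$ has an $\alpha$-sparse cut. If $s\ge2$ and $U$ is not split, then $U$ is $(s,\alpha,\eta)$-non-extremal.

\begin{lemma}\label{split}
If $U$ is split, then it has a partition $A\cup B\cup X$ with the following properties.
\begin{enumerate}
\item $|B|\ge0.9m$, and each $b\in B$ is typical and has at most $2\sqrt\alpha m$ non-neighbors in $B$.
\item $|X|\le4\sqrt\alpha m$, and each $x\in X$ has more than $\gamma m$ neighbors in $B$.
\item Each $a\in A$ has at most $2\gamma m$ non-neighbors outside $B$. If $|A|\le m/2$, then $A$ is a (possibly empty) clique, completely joined to $W$.
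\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A_0,B_0)$ be an $\alpha$-sparse cut with $|A_0|\le|B_0|$, and pick $a_0\in A_0$ with $\deg(a_0,B_0)<\alpha|B_0|$. Let $B$ consist of the typical $b\in B_0\cap D(a_0)$ with $\deg(b,A_0)\le\sqrt\alpha|A_0|$. Then $|B_0\setminus B|\le3\sqrt\alpha m$. For $b\in B$, \eqref{ore} gives $|D(b)|\le2m+1-(1-\alpha)|B_0|\le|A_0|+3\alpha m$, and (i) follows.

Let $A=\{u\in U:\deg(u,B)\le\gamma m\}$ and $X=U\setminus(A\cup B)$. Since $|A_0\setminus A|\gamma m\le\alpha|A_0||B_0|$, we get (ii). Each $a\in A$ has a non-neighbor $b\in B$, and $|D(b)|\ge|A_0|-2\sqrt\alpha m$. So $|D(a)|\le|B|+6\sqrt\alpha m$ by \eqref{ore}, and hence $|D(a)\setminus B|\le2\gamma m$. If $|A|\le m/2$, then $|D(a)|\ge|B|-\gamma m\ge1.3m$ for all $a\in A$, while $|D(w)|\ge0.9m$ for all $w\in W$. Now \eqref{ore} gives the rest of (iii).
\end{proof}

If $U$ is not split, we put $A=\emptyset$, let $B$ be the set of typical vertices of $U$, and put $X=U\setminus B$.

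\subsection{Words with blanks}

A \emph{word} is a linear or cyclic sequence whose entries are distinct vertices or \emph{blanks} $*_1,\dots,*_p$; blanks may repeat. The blank $*_i$ and the vertices of $W_i$ have \emph{type} $i$, and the vertices of $U$ have type $0$. Two entries are \emph{close} if their distance in the word is at most $k$. A vertex of $U$ is \emph{bad} if it has more than $2\beta m$ non-neighbors in $W$. Bad vertices are atypical and lie in $X$. A word is \emph{valid} if
\begin{enumerate}[label=(V\arabic*)]
\item close vertices are adjacent;
\item no blank is close to another entry of its own type;
\item if a blank is close to a bad vertex, then every other vertex close to that blank is typical or lies in $A$.
\end{enumerate}

\begin{lemma}\label{fill}
Suppose that a valid cyclic word contains all of $U$, exactly $|W_i|$ entries of type $i$ for each $i\in[p]$, and at most $\sqrt\tau m$ vertices of $W$. Then $C_n^k\subseteq G$.
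\end{lemma}

\begin{proof}
We replace each $*_i$ by an unused vertex of $W_i$ while preserving (V1). At most $2k\tau m$ blanks are close to bad vertices. We fill these first, one at a time, with typical vertices. This is possible because the bad vertex has at least $\beta m/2$ neighbors in $W_i$, while by (V2) and (V3) each other vertex close to the blank excludes at most $2\gamma m$ of them.

Next, for $i=1,\dots,p$ in turn, form a bipartite graph between the remaining blanks $*_i$ and the unused vertices of $W_i$. Join a blank to $w$ if $w$ is adjacent to all vertices currently close to that blank. The two sides have the same size, which is at least $m/2$. By (V2) and (P2), and since none of these blanks is close to a bad vertex, every element of either side misses at most $2k\cdot2\beta m<m/4$ elements of the other. Hall's theorem gives a perfect matching, which we use to fill these blanks.
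\end{proof}

We write words as tables with $r$ rows, read column by column. A column is \emph{standard} if it consists of $*_1,\dots,*_p$ followed by $s$ vertices of $B$. A \emph{piece} is a valid linear word with at least two columns, of which the first and the last are standard. One inner column of a piece may have an additional entry. Suppose that a piece has $c$ columns. Its \emph{excess} in type $i\in[p]$ is its number of entries of type $i$ minus $c$. Its excess in type $0$ is its number of entries of type $0$ minus $sc$.

\subsection{Crossing a sparse cut}

\begin{lemma}\label{core}
Suppose that $A\ne\emptyset$. Unless $n$ is exceptional and $\delta(G)=(k-1)m+2$, there is a piece which contains all of $A$, at most $4$ vertices of each $W_i$ and at most $20$ vertices of $B\cup X$, and whose excesses $d_0,\dots,d_p$ satisfy
\[
d_1,\dots,d_p\ge0\qquad\text{and}\qquad d_1+\dots+d_p=-d_0\le1 .
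\]
\end{lemma}

\begin{proof}
Here $s=2$ and $p=k-1$. We may renumber the sets $W_i$ freely.

For $I\subseteq[p]$, an \emph{$I$-word} lists the entries in the rows $I\cup\{r-1,r\}$ in reading order. Every other row $j$ is understood to consist of blanks $*_j$. Two listed entries are close exactly when their distance in the $I$-word is at most $|I|+1$.

Each letter $b$ below stands for a new vertex of $B$, and these vertices are chosen greedily at the end. In all our words no $b$ is close to a vertex of $A$. Also, a $b$ that is close to a vertex of $X$ is otherwise close only to blanks and to typical vertices of $B\cup W$. By (P2) and Lemma \ref{split}, there are therefore at least $\gamma m/2$ choices for each $b$ that respect (V1).

\medskip\noindent\textbf{Case 1:} $|A|\ge2$ and some $W_i$, say $W_1$, has more than $m$ vertices.

By Fact \ref{matching}, $W_1$ contains disjoint edges $w_1w_2$ and $w_3w_4$. There is a Hamiltonian path of $G[A]$ whose first two and last $\min\{3,|A|\}$ vertices lie in a clique inside $N(w_1,w_2,w_3,w_4)$. For $|A|\le m/2$ this is immediate from Lemma \ref{split}(iii). Otherwise, choose these five vertices greedily and use Hamiltonian connectedness.

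Cut the path into consecutive groups $A_1,\dots,A_g$ of size two, except that $|A_g|=3$ if $|A|$ is odd. Take the $\{1\}$-word
\[
*_1\,b\,b\,b\,b\ w_1w_2\ A_1*_1A_2*_1\cdots*_1A_g\ w_3w_4\ \underbrace{b\cdots b}_{6-|A_g|}\ *_1\,b\,b .
\]
It is valid. It has $3(g+5)$ entries, of which $g+5$ have type $1$, so all excesses are zero.

\medskip\noindent\textbf{Case 2:} $|A|\ge2$ and $|W_i|\le m$ for all $i$.

Now $|U|\ge2m+q$, so \eqref{ore} gives $\delta_2(G[U])\ge2|U|-2m-\bar q\ge|U|$. By Ore's theorem $G[U]$ is Hamiltonian, and hence $2$-connected. So there are disjoint edges $ax$ and $a'y$ with $a,a'\in A$ and $x,y\in B\cup X$. By Lemma \ref{split}(iii), $G[A]$ has a Hamiltonian path $P$ from $a$ to $a'$. Take the $\emptyset$-word $b\,b\,b\,x\,P\,y\,b\,b$, with one more $b$ at the end if $|A|$ is even. A full column lies between $x$ and $y$, so no blank is close to both. The word is valid and all excesses are zero.

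\medskip\noindent\textbf{Case 3:} $A=\{a\}$. Recall that $a$ is adjacent to all of $W$.

\smallskip\noindent\textbf{Case 3.1:} Some $W_i$, say $W_1$, contains a path $w_1w_2w_3w_4$.

The following $\{1\}$-word, with bars between its columns, is valid and has $d_1=1$:
\[
*_1\,b\,b\mid b\,b\,w_1\mid w_2\,a\,w_3\mid w_4\,b\,b\mid *_1\,b\,b .
\]

\noindent\textbf{Case 3.2:} Two of the sets, say $W_1$ and $W_2$, contain matchings with at least $m/8$ edges.

Choose an edge $u_1u_2$ in $W_2$ with typical ends, and then disjoint edges $w_1w_2$ and $w_3w_4$ in $W_1\cap N(u_1,u_2)$. The following $\{1,2\}$-word is valid and has $d_1=1$ and $d_2=0$:
\[
*_1*_2b\,b\mid w_1\,w_2\,u_1\,a\mid u_2\,w_3\,w_4\,b\mid b*_2b\,b\mid *_1*_2b\,b .
\]

\noindent\textbf{Case 3.3:} Neither of the above holds.

Every component of every $G[W_j]$ is now a triangle or a star (possibly a single vertex). We may assume that for $j\ge2$ fewer than $m/8$ components of $G[W_j]$ contain an edge. Then at least $m/2$ typical vertices of $W_j$ are isolated in $G[W_j]$ or are leaves of stars with at least three leaves. Greedily choose such vertices $t_j\in W_j$, for $2\le j\le p$, forming a clique. Let $S=N(a,t_2,\dots,t_p)$. The $t_j$ are high, so by \eqref{mindeg}
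\begin{equation}\label{Ssize}
|S|\ge\deg(a)-(p-1)m\ge m+2+q-\bar q.
\end{equation}

Suppose first that there is $y\in S\setminus W_1$. By (P2) and (P3), we can choose a typical $t_1\in W_1\cap N(y,t_2,\dots,t_p)$. Since $t_1$ is high, $S\cap N(t_1)$ contains a vertex $x\ne y$. If $y\in W$, renumber so that $y\in W_p$. In that case $y$ is the center of the star containing $t_p$, so it has a neighbor $y'\in W_p\setminus\{t_p,x\}$. Take the five columns
\[
*_1\cdots*_p\,b\,b\mid *_1\cdots*_p\,b\,x\mid t_1\cdots t_p\,a\,y\mid *_1\cdots*_p\,b\,b\mid *_1\cdots*_p\,b\,b .
\]
If $x\in W_j$, replace $*_j$ in the second column by a letter $b$. If $y\in W_p$, replace $*_p$ in the fourth column by $y'$.

The vertices $x$ and $y$ are not close, and the only entries close to both are $t_1,\dots,t_p,a$. The vertex $y'$ is close neither to $x$ nor to any $t_j$. It follows that the word is valid. All of $d_1,\dots,d_p$ are zero, except that $d_p=1$ when $y\in W_p$.

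Suppose finally that $S\subseteq W_1$. Then $G[S]$ consists of stars and triangles, and it has at least two components by (P2). By \eqref{ore}, distinct non-adjacent $u,v\in S$ satisfy
\[
\deg(u,S)+\deg(v,S)\ge2|S|-2m-\bar q.
\]
Every component has a vertex of degree at most $2$, so $|S|\le m+2$. By \eqref{Ssize} and \eqref{mindeg}, we get $|S|=m+2$, $q\le1$ and $\delta(G)=\deg(a)=(k-1)m+2$. The degree sums above are then at least $4-q$. Hence every component of $G[S]$ is a triangle, except that one may be a single edge when $q=1$. So either $3\mid m+2$, or $q=1$ and $3\mid m$. That is, $n$ is exceptional.
\end{proof}

\subsection{Balancing and joining the pieces}

\begin{proof}[Proof of Theorem \ref{main} in the extremal case]
Assume that the exception in the theorem does not occur. If $A\neq\emptyset$, take the piece given by Lemma \ref{core}. Otherwise put $d_0=\dots=d_p=0$. Define
\[
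e_0=|U|-sm-d_0,\qquad e_i=|W_i|-m-d_i\quad(i\in[p]).
\]
Then $\sum e_i=q\ge0$ and $\sum|e_i|\le r\tau m+2$. So $(e_0,\dots,e_p)$ is a sum of \emph{moves} of the forms $\mathbf 1_i-\mathbf 1_j$ and $\mathbf 1_i$, where $\mathbf 1_i$ is a unit vector, and where exactly $\max\{e_i,0\}$ moves have \emph{source} $i$. For each move we build a piece with five columns having that move as its vector of excesses. We also cover the rest of $X$ by pieces with zero excesses. All pieces will be vertex disjoint.

\medskip\noindent\emph{Reserving vertices.}
For each move with source $i\ge1$, reserve two edges of $W_i$. By Fact \ref{matching} and $6e_i\ge2e_i+4$, these edges can be chosen disjoint from each other and from the piece covering $A$.

If $s=1$ and $e_0>0$, let $J=\{u\in U:\deg(u,U)>\beta m\}$. Reserve a vertex of $J$ for as many moves with source $0$ as possible. If $e_0-|J|>0$ such moves remain, then $|U\setminus J|=m+e_0-|J|$, and Fact \ref{matching} lets us reserve two edges of a matching in $U\setminus J$ for each of them. By (P3), no vertex of $U\setminus J$ is bad.

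\medskip\noindent\emph{Frames.}
A \emph{frame} is a copy of $K_s(5)$ on unused, unreserved vertices of $B$. If $s\ge2$ and $U$ is not split, we also require its $(s-1)$-cliques to be terminals. Writing the parts of a frame in rows $p+1,\dots,r$ gives a piece with five standard columns.

Altogether we will use at most $\sqrt\tau m$ vertices of $U$ if $U$ is not split, and at most $100\sqrt\alpha m$ vertices of $B$ if it is. So at every stage we can find
\begin{itemize}[itemsep=0pt]
\item a frame in the common neighborhood of any four vertices of $W$;
\item if $s\ge2$, a frame in the neighborhood of any given vertex of $X$;
\item if $s\ge2$, a frame together with a further unused vertex of $B$ adjacent to all of it;
\item if $s=1$, a frame in the neighborhood of any given vertex of $J$.
\end{itemize}
For $s=1$ this is clear. If $U$ is split, it holds because any $\gamma m/2$ vertices of $B$ contain $K_{11}$. Otherwise it follows from (P2), (P3) and Theorem \ref{nonex}(i).

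\medskip\noindent\emph{Moves with reserved edges.}
Let $xx'$ and $yy'$ be the edges reserved for a move with source $i$. Take a frame, lying in $N(x,x',y,y')$ if $i\ge1$. By the \emph{row of type $j$} we mean row $j$ if $j\ge1$, and row $r$ if $j=0$.

For the move $\mathbf 1_i$, replace the third entry of the row of type $i$ by the two entries $x\,x'$.

For the move $\mathbf 1_i-\mathbf 1_j$, list the rows of types $i$ and $j$ in reading order. Only consecutive entries of this list are close. Starting at the second entry of type $i$, take five consecutive entries; their types are $i,j,i,j,i$. Replace them by $x\,x'\,z\,y\,y'$, where $z$ is one of the two removed entries of type $j$.

In both cases the result is valid and has the required excesses.

\medskip\noindent\emph{The other moves, and the rest of $X$.}
Every other move has source $0$. Take a frame and a vertex $z\in U$ adjacent to all of it; if $s=1$, let $z$ be the reserved vertex. For $\mathbf 1_0$, insert $z$ in the third column. For $\mathbf 1_0-\mathbf 1_j$, let $z$ replace $*_j$ in the third column.

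For each $z\in X$ not yet in a piece, take a frame, lying in $N(z)$ if $s\ge2$, and let $z$ replace the last entry of the third column. In all these pieces every vertex other than $z$ is typical, so (V3) holds. Finally add one unchanged frame, so that there is at least one piece.

\medskip\noindent\emph{Joining.}
Let the pieces be $P_1,\dots,P_g$, with $c$ columns in total, and let $Z$ be the set of their vertices in $U$. Then $A\cup X\subseteq Z$. By the choice of the moves, $|U\setminus Z|=s(m-c)$, and the pieces have $c+|W_i|-m$ entries of type $i$ for each $i\in[p]$.

Let $K_j$ consist of the last $s-1$ vertices of $P_j$, and $K_j'$ of the first $s-1$ vertices of $P_{j+1}$, with indices modulo $g$. We partition $U\setminus Z$ into sequences $Q_j$ such that each $K_jQ_jK_j'$ is an $(s-1)$-path and $s$ divides $|Q_j|$ for $j<g$. For $s=1$ this is trivial. If $U$ is split, choose $Q_1,\dots,Q_{g-1}$ greedily with two vertices each, and obtain $Q_g$ from Hamiltonian connectedness. Otherwise apply Theorem \ref{nonex}(ii).

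Since $s$ divides $|U\setminus Z|$, it also divides $|Q_g|$. Arrange each $Q_j$ in standard columns and place these between $P_j$ and $P_{j+1}$. Two close entries never have a full column between them, and every piece begins and ends with a standard column. So the resulting cyclic word is valid. It has $m$ columns, and therefore exactly $|W_i|$ entries of type $i$. It contains at most $4(r\tau m+2)+4p\le\sqrt\tau m$ vertices of $W$. Lemma \ref{fill} now gives $C_n^k\subseteq G$.
\end{proof}

\section{Non-extremal case}\label{non}

We now prove Theorem \ref{nonex}. In Section \ref{cover} we cover almost all of any large subset of $U$ by long paths. In Section \ref{connect} we connect such paths, and in Section \ref{insert} we absorb the vertices that remain.

Throughout this section $U$ is $(s,\alpha,\eta)$-non-extremal, all vertices are taken from $U$, and \emph{path} means $(s-1)$-path. The \emph{ends} of a path are its first $s-1$ and its last $s-1$ vertices. We choose new constants
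\[
1/n\ll\eta\ll1/t\ll\gamma\ll\lambda\ll\xi\ll1/M\ll\ep\ll\alpha\ll1/r,\qquad \ell=sM^s .
\]

An \emph{extension} of an ordered $(s-1)$-clique $K$ is an ordered $(s+1)$-clique $Y$ such that $KY$ is a path. An $(s-1)$-clique is \emph{$\zeta$-free} if each of its orderings has at least $\zeta n^{s+1}$ extensions. The terminals in Theorem \ref{nonex} will be the $\xi$-free cliques.

\subsection{The Cover}\label{cover}

\subsubsection{Lemmas}

We need two known results. The first is the counting form of a theorem of Erd\H{o}s. The second is Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[\cite{Er,ES}]\label{box}
For all $h,t$ and $c>0$ there is $c'>0$ such that the following holds for large $n$. Every family of at least $cn^h$ ordered $h$-tuples from an $n$-set contains at least $c'n^{ht}$ products $X_1\times\dots\times X_h$ of disjoint $t$-sets.
\end{lemma}

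\begin{lemma}[\cite{Ka}]\label{kahn}
For all $h$ and $\nu>0$ there is $\delta>0$ with the following property. Give the edges of an $h$-uniform hypergraph non-negative weights with sum $w$. If the edges containing any one vertex have total weight at most $1$, and those containing any two given vertices have total weight at most $\delta$, then there is a matching with at least $(1-\nu)w$ edges.
\end{lemma}

The next lemma supplies the cliques that we need.

\begin{lemma}\label{cliques}
Let $h\le s+1$, $1/n\ll c\ll\rho\le\alpha$ and $S_1\subseteq\dots\subseteq S_h\subseteq U$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $|S_i|\ge(i-1+\rho)m$ for all $i$; or
\item for some $j<h$ we have $S_j=S_{j+1}$ and $|S_j|\ge(j-\alpha/2)m$, and $|S_i|\ge(i-1+\rho)m$ for all $i\ne j+1$.
\end{enumerate}
Then $S_1\times\dots\times S_h$ contains at least $cn^h$ ordered cliques.
\end{lemma}

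\begin{proof}
Choose $v_1,v_2,\dots$ in order. Suppose that $v_1,\dots,v_{i-1}$ are high, and let $C$ be their common neighborhood in $S_i$. Then $|C|\ge|S_i|-(i-1)m$. If $|C\cap L|\ge\rho m/2$, choose all remaining vertices in the clique $C\cap L$. Otherwise choose $v_i$ among the at least $\rho m/2$ vertices of $C\setminus L$, except when $i=j$ in (b). There $|C\setminus L|\ge(1-\alpha)m$, and we choose $v_jv_{j+1}$ among the at least $\alpha m^2$ edges of $C\setminus L$. Multiplying the numbers of choices gives the result.
\end{proof}

\begin{lemma}\label{free}
\begin{enumerate}
\item Every $(s-1)$-clique of high vertices is $\xi$-free.
\item If $|L\cap U|\ge\theta n$ with $\theta\ge\lambda$, then every $(s-1)$-clique of low vertices is $(\theta/2)^{s+1}$-free.
\item If $2\le h\le s+1$, $S\subseteq U$ and $|S|\ge(h-1-\alpha/3)m$, then $S$ contains at least $\xi n^{5h}$ copies of $K_h(5)$ all of whose $(s-1)$-cliques are $\xi$-free.
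\end{enumerate}
\end{lemma}

\begin{proof}
(i) Append $y_1,y_2,\dots$ to the given ordered clique. While the last $s-1$ vertices are high, they have at least $(1-\ep)m$ unused common neighbors. At step $i\le s-1$, if at least $m/3$ of these are low, choose all of $y_i,\dots,y_{s+1}$ among the low ones. Otherwise choose a high $y_i$, in at least $m/3$ ways. If $y_1,\dots,y_{s-1}$ are all high, finish with one of the at least $\alpha m^2$ edges among their unused common neighbors. Every outcome is an extension.

(ii) This holds because $L$ is a clique.

(iii) If $|S\cap L|\ge\alpha m/6$, take the copies inside $S\cap L$ and use (ii). Otherwise apply Lemma \ref{cliques}(b) with $\rho=\alpha$, $j=h-1$ and all $S_i=S\setminus L$, and then use Lemma \ref{box} and (i).
\end{proof}

Part (iii) already proves Theorem \ref{nonex}(i).

\subsubsection{Building the cover}

The number of vertices left over in the next lemma is far smaller than the amount by which $|U'|$ may fall short of $sm$. This is where the absence of sparse sets is needed. We use linear programming duality, ordering the vertices by weight in the manner of Keevash and Mycroft \cite{KM}.

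\begin{lemma}[Cover Lemma]\label{coverlemma}
Let $U'\subseteq U$ with $|U'|\ge(s-\ep)m$. Then all but at most $\gamma^3n$ vertices of $U'$ can be covered by at most $n/t$ disjoint paths in $U'$, each with at least $2s$ vertices, such that every end consists only of high vertices or only of low vertices.
\end{lemma}

\begin{proof}
Put $N=|U'|$, $\nu=\gamma^3/4$ and $\rho=\nu/4$. A \emph{tile} is the vertex set of a $K_s(t)$ in $U'$ each of whose parts is entirely high or entirely low. Let $1/n\ll c\ll1/t$.

\begin{claim}\label{light}
For every weighting $y:U'\to[0,\infty)$ with average $1$, at least $cn^{st}$ tiles have weight at most $(1+\nu)st$.
\end{claim}

\begin{proof}
List $U'$ as $v_1,\dots,v_N$ in order of non-decreasing weight. For $0<x\le N/m$, put
\[
S(x)=\{v_1,\dots,v_{\lceil xm\rceil}\},\qquad f(x)=y(v_{\lceil xm\rceil})-(1+\nu).
\]
Then $f$ is non-decreasing, $f\ge-2$, and $\int_0^{N/m}f=-\nu N/m<-2\rho$. Hence $\int_\rho^{N/m}f<0$. For $i\in[s]$ and $j\in[s-1]$, let
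\[
b_i=f(i-1+\rho),\quad b_j'=f(j-\alpha/2),\quad \kappa=b_1+\dots+b_s,\quad \kappa_j=\kappa-b_j-b_{j+1}+2b_j'.
\]
Suppose that $\kappa$ and all $\kappa_j$ are positive. Then $b_s>0$, $b_1\le\kappa$, and $2(b_j'-b_j)>b_{j+1}-b_j-\kappa$. Splitting the integral at the points $j+\rho$, we get
\begin{align*}
\int_\rho^{N/m}f&\ge\sum_{j=1}^{s-1}\Big(b_j+\frac\alpha2(b_j'-b_j)\Big)+(1-2\ep)b_s\\
&\ge\kappa-2\ep b_s+\frac\alpha4\big(b_s-b_1-(s-1)\kappa\big)
\ \ge\ \Big(1-\frac{s\alpha}4\Big)\kappa+\Big(\frac\alpha4-2\ep\Big)b_s>0,
\end{align*}
a contradiction.

If $\kappa\le0$, apply Lemma \ref{cliques}(a) with $S_i=S(i-1+\rho)$. If $\kappa_j\le0$, replace $S_j$ and $S_{j+1}$ by $S(j-\alpha/2)$ and apply Lemma \ref{cliques}(b). Keep the cliques with the most frequent pattern of high and low coordinates, and apply Lemma \ref{box}. This gives $cn^{st}$ tiles whose $i$th part lies in $S_i$ for each $i$. Each of them has weight at most $(1+\nu)st$.
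\end{proof}

Consider the probability distributions on tiles which give each tile probability at most $1/(cn^{st})$. They form a compact convex set. By Claim \ref{light} and the minimax theorem, one of them gives expected weight at most $(1+\nu)st$ for all weightings $y$ simultaneously. Taking $y$ concentrated on one vertex shows that each vertex lies in the random tile with probability at most $(1+\nu)st/N$.

Multiply the probabilities by $N/((1+\nu)st)$. Each vertex now has total weight at most $1$, and each pair has total weight $O(1/n)$. By Lemma \ref{kahn}, there are disjoint tiles covering at least $(1-2\nu)N$ vertices.

If all parts of a tile are high, running through the parts cyclically gives a spanning path. If some part is low, each of its vertices is adjacent to all other vertices of the tile. In that case begin and end with $s-1$ vertices of this part, and in between run through the parts $t-2(s-1)$ times. In total at most $2\nu N+2s^2n/t\le\gamma^3n$ vertices are left uncovered.
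\end{proof}

\subsection{Connecting}\label{connect}

\begin{lemma}[Connecting Lemma]\label{conn}
Let $1/n\ll\zeta\le\xi$, let $K$ and $K'$ be disjoint ordered $\zeta$-free cliques, and let $|Z|\le\zeta^2n$. Then there is a non-empty sequence $Q$ in $U\setminus Z$ such that $KQK'$ is a path, $|Q|\le\ell$, and $s$ divides $|Q|$.
\end{lemma}

\begin{proof}
Let $U'=U\setminus(Z\cup K\cup K')$ and $m'=Mm/|U'|$, so that $M\ge(s-\ep)m'$. Both $K$ and the reverse of $K'$ have at least $\zeta n^{s+1}/2$ extensions in $U'$. Choose such extensions $(x_1,\dots,x_{s+1})$ and $(x_{s+2},\dots,x_{2s+2})$, and vertices $x_{2s+3},\dots,x_M\in U'$, all uniformly and independently. Let $R$ be the graph on $[M]$ in which $ij$ is an edge when $x_ix_j\in E$. Call $i$ high or low according to $x_i$, and let $D_R(i)$ be its set of non-neighbors in $R$.

\begin{claim}\label{sample}
With probability at least $1/2$, the $x_i$ are distinct and the following hold.
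\begin{enumerate}[label=(\alph*)]
\item $|D_R(i)|\le(1+\ep)m'$ for high $i$, and $|D_R(i)|+|D_R(j)|\le(2+2\ep)m'$ for distinct non-adjacent $i,j$.
\item Every set of at least $(1-\alpha/2)m'$ indices contains an edge of $R$.
\item If $s=2$, then $R$ is connected.
\end{enumerate}
\end{claim}

\begin{proof}
Two of the $x_i$ coincide with probability $O(1/n)$. We show that each of (a)--(c) fails with probability tending to $0$ as $M$ grows, uniformly in $\zeta$. For (a), Hoeffding's inequality and a union bound give $|D_R(i)|\le|D(x_i)|m'/m+\ep m'/2$ for all $i$, and we apply \eqref{ore}.

For (b) we use the algorithm of Kleitman and Winston \cite{KW}. Let $I\subseteq U'$ be independent, and start with $C=U'$ and $F=\emptyset$. While $|C|\ge(1-\alpha)m$, delete from $C$ a vertex of maximum degree in $G[C]$, breaking ties by a fixed order. If this vertex is in $I$, add it to $F$ and also delete its neighbors from $C$. Since $C$ is not $\alpha$-sparse, each addition to $F$ deletes at least $\alpha m/s$ vertices. So $|F|\le2s^2/\alpha$. The final set $C=C(F)$ is determined by $F$, has fewer than $(1-\alpha)m$ vertices, and contains $I\setminus F$.

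There are polynomially many (in $M$) sets of at most $2s^2/\alpha$ indices. Fix one, and condition on the corresponding set $F$ of vertices. If $C(F)$ is defined, the probability that it contains more than $(1-2\alpha/3)m'$ of the other $x_i$ is exponentially small in $M$. A union bound gives (b).

For (c), note that every vertex of $U$ has at least $\alpha m$ neighbors in $U$, since there is no $\alpha$-sparse cut. Let $u,v\in U'$ be distinct and non-adjacent. By \eqref{ore}, $\deg(u,U)+\deg(v,U)\ge|U|-\ep m$. Suppose that they have fewer than $\ep m$ common neighbors in $U'$. Then both $U\cap N(u)$ and $U\setminus N(u)$ have at least $\alpha m/2$ vertices, and all but $3\ep m$ vertices of the latter lie in $N(v)$. This cut is not $\alpha$-sparse, so at least $\ep m^2$ edges of $G[U']$ join $N(u)$ to $N(v)$. In either case, conditional on $x_i=u$ and $x_j=v$, the indices $i$ and $j$ are at distance at most $3$ in $R$, except with probability exponentially small in $M$.
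\end{proof}

By the pigeonhole principle, $\Omega(n^M)$ tuples satisfying Claim \ref{sample} have the same graph $R$ and the same low indices. Fix this $R$. By Lemma \ref{box}, these tuples include a product $X_1\times\dots\times X_M$ of disjoint $\ell$-sets. So $X_i$ is completely joined to $X_j$ when $ij\in E(R)$, and $X_i$ is a clique when $i$ is low.

A \emph{$j$-block} is a multiset of $j$ indices in which distinct indices are adjacent and only low indices are repeated. Two $j$-blocks are \emph{equivalent in $S\subseteq[M]$} if they are joined by a sequence of $j$-blocks in $S$, each obtained from the previous one by changing one element.

\begin{claim}\label{equiv}
All $s$-blocks are equivalent in $[M]$.
\end{claim}

\begin{proof}
For $s=2$ this follows from (c). For $s\ge3$ we prove the following by induction on $j=3,\dots,s$: if $|S|\ge M-(s-j)(1+\ep)m'$, then all $j$-blocks in $S$ are equivalent in $S$.

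Since $|S|\ge(j-s\ep)m'$, (a) shows that $R[S]$ is connected. Every smaller block in $S$ extends to a $j$-block in $S$: repeat a low index if there is one, and otherwise add a common neighbor, which exists by (a). In particular every edge of $R[S]$ lies in a $j$-block. So it suffices to show, for each $v\in S$, that the $j$-blocks in $S$ containing $v$ are equivalent.

If $v$ is low, they are all equivalent to $\{v,\dots,v\}$. Let $v$ be high and let $T$ be its neighborhood in $S$, so that $|T|\ge|S|-(1+\ep)m'$. If $j\ge4$, apply the induction hypothesis to $T$.

Let $j=3$, and consider blocks $vaa'$ and $vbb'$. They are clearly equivalent if $a$ and $b$ lie in the same component of $R[T]$. Otherwise we argue much as in Case 1 of the Connecting Lemma of \cite{DFK}. Each of $D_R(a)\cup D_R(b)$ and $D_R(a')\cup D_R(b')$ contains $T$ and has size at most $(2+2\ep)m'$. So the number of common neighbors of $a,a',b,b'$ in $S$ is at least
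\[
|S|+|T|-(4+4\ep)m'\ge(1-\alpha/2)m'.
\]
By (b) they span an edge $ww'$. The required sequence is $vaa'$, $waa'$, $ww'a$, $ww'b$, $wbb'$, $vbb'$.
\end{proof}

Now consider ordered $s$-blocks, and steps that change one coordinate. By Claim \ref{equiv}, we can pass from $(2s+1,2s,\dots,s+2)$ to some ordering of $\{1,\dots,s\}$. Since $\{1,\dots,s+1\}$ is a clique, we can then swap any two coordinates in three steps, using $s+1$ as a spare index. Hence there is a sequence of at most $M^s$ ordered blocks from $(1,\dots,s)$ to $(2s+1,\dots,s+2)$ in which consecutive blocks differ in one coordinate.

Concatenate these blocks. Any two entries at distance less than $s$ then occur in different coordinates of a common block. Replacing each occurrence of $i$ by a new vertex of $X_i$ therefore gives a path $Q$. Its first $s$ vertices begin an extension of $K$, and its last $s$ vertices, reversed, begin an extension of the reverse of $K'$. So $KQK'$ is a path.
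\end{proof}

\subsection{Inserting the remaining vertices}\label{insert}

\begin{proof}[Proof of Theorem \ref{nonex}]
It remains to prove (ii). Call a vertex \emph{used} if it lies in $Z$ or in a path built so far. First apply Lemma \ref{conn} repeatedly, avoiding used vertices, to obtain $Q_1,\dots,Q_{g-1}$. At most $(\ell+1)\eta n$ vertices are now used. We grow a path $P$ starting from $K_g$. To \emph{append} a path means to join it to the current end of $P$ by Lemma \ref{conn}, avoiding used vertices.

\medskip\noindent\emph{Low vertices.}
If $|L\cap U|\ge\lambda n$, put $\zeta=(\lambda/4)^{2s}$. Otherwise put $\zeta=\xi$, and as long as there is an unused low vertex $v$, append a path $KvK'$ with $\xi$-free ends $K,K'$. Such a path exists for the following reasons. If $s=2$, then $v$ has at least $\alpha m$ neighbors in $U$, and we take two unused high ones. If $s\ge3$, then $v$ has at least $(s-2-\ep)m$ unused neighbors in $U$ by \eqref{ore}. We take $K$ and $K'$ to be disjoint transversals, in the same order, of a $K_{s-1}(5)$ given by Lemma \ref{free}(iii).

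In both cases at most $\zeta^2n/2$ vertices are now used, and $\gamma\ll\zeta\le\xi$. By Lemma \ref{free}, every unused $(s-1)$-clique that is entirely high or entirely low is $\zeta$-free.

\medskip\noindent\emph{Absorbers.}
An \emph{absorber} for $v$ is a path on $2s$ unused vertices of $N(v)$ with $\zeta$-free ends. If it is a segment of a longer path, then $v$ can be inserted in its middle. Every unused $v$ has at least $\zeta n^{2s}$ absorbers. For high $v$, this follows from Lemma \ref{free}(iii) with $h=s$, applied to the unused neighbors of $v$. For low $v$, any $2s$ other unused low vertices will do.

Select each sequence that is an absorber for some vertex independently with probability $\gamma n^{1-2s}$. By the inequalities of Chernoff and Markov, with positive probability at most $2\gamma n$ sequences are selected, at most $8s^2\gamma^2n$ pairs of them intersect, and every unused vertex has at least $\zeta\gamma n/2$ selected absorbers. Discard the intersecting pairs. Every such vertex still has at least $\gamma^2n$ absorbers. Mark all remaining selected absorbers as used and append them. At most $2\zeta^2n/3$ vertices are now used.

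\medskip\noindent\emph{The reservoir.}
For any two disjoint ordered $\zeta$-free cliques, repeated use of Lemma \ref{conn} gives at least $\gamma n$ disjoint connecting sequences of unused vertices. Put each unused vertex in a set $Y$ independently with probability $\gamma^3$. By Chernoff's inequality and a union bound, we may fix $Y$ so that $|Y|\le2\gamma^3n$ and every such pair of cliques has at least $\gamma^{3\ell+1}n/2$ disjoint connecting sequences in $Y$, each with at most $\ell$ vertices.

\medskip\noindent\emph{Completing the path.}
Apply Lemma \ref{coverlemma} to the set of unused vertices outside $Y$. The resulting paths have $\zeta$-free ends. Join them to $P$ one after another, and finally join $P$ to $K_g'$, using disjoint connecting sequences in $Y$. This is possible because $\ell(n/t+1)<\gamma^{3\ell+1}n/2$.

At most $3\gamma^3n\le\gamma^2n$ vertices of $U$ remain unused. Insert each of them into a different one of its absorbers. The resulting path is $K_gQ_gK_g'$, and $Q_1,\dots,Q_g$ partition $U\setminus Z$.
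\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
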